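\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbf{k}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfield}{\beta_{\mathrm{field}}}
\newcommand{\gfield}{\gamma_{\mathrm{field}}}
\newcommand{\Dspan}{D_{\mathrm{span}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
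\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{An asymptotic formula for the generation degree of fields of rational invariants of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To a faithful representation of a finite group $G$ we attach an integer $h$, read off from the eigenvalues of the group elements. We prove that the least degree of polynomials generating the field of rational invariants is $|G|/h+O(\min(h/m,\sqrt{|G|/m}))$, with an absolute implied constant. Here $m$ generalizes the number of distinct nontrivial characters in a representation of an abelian group. The formula holds for all finite groups in characteristic zero, and for abelian groups in any coprime characteristic. Neither expression in the error term can be lowered in order. For $G=\ZZ/p\ZZ$ and $p$ at least a constant times $m^2$, we deduce which representations require the highest degree, answering a question of Blum-Smith, Garcia, Hidalgo and Rodriguez.
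\end{abstract}

\tableofcontents

\section{Introduction}

Consider a nontrivial finite group $G$ acting faithfully and linearly on a finite-dimensional vector space $V$ over a field $\KK$. The subject of this paper is
\[
\bfield(G,V):=\min\bigl(d:\KK(V)^G=\KK(\KK[V]^G_{\le d})\bigr),
\]
together with $\gfield(G,V)$, the least $d$ for which $\KK[V]^G_{\le d}$ contains a transcendence basis of $\KK(V)^G$. We assume throughout that
\begin{equation}\label{eq:standing}
\operatorname{char}\KK=0,\qquad\text{or}\qquad G\text{ is abelian and }\operatorname{char}\KK\nmid |G|.
\end{equation}
Under this assumption we give an asymptotic formula for both numbers.

\subsection{Background and goal}

\paragraph{Degree bounds for fields.}
The number $\bfield$ is the field analogue of the Noether number. It bounds the degree needed to separate generic orbits, and through this the sample complexity of recovering a generic signal from noisy, randomly transformed copies \cite{BBKNPW}. Its systematic study was begun by Blum-Smith, Garcia, Hidalgo and Rodriguez \cite{BGHR}. For an abelian group acting with $m$ distinct nontrivial characters they proved $\gfield\ge |G|^{1/m}$, and for $G=\ZZ/p\ZZ$ and $m\ge3$ they proved $\bfield\le(p+3)/2$. They conjectured that the sharp upper bound for $\ZZ/p\ZZ$ is $\lceil p/\lceil m/2\rceil\rceil$. They also asked which representations attain it, and what can be said for other groups \cite[Conjecture~5.1, Questions~5.4 and 5.6--5.8]{BGHR}.

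\paragraph{Goal.}
Bounds in terms of $|G|$ and $m$ alone describe only the best and the worst representations, and these are far apart. Our aim is to locate $\bfield(G,V)$ for each individual $V$, by proving lower and upper bounds with the same main term.

\subsection{Results and methods}

\paragraph{Results.}
Fix a primitive $|G|$th root of unity $\zeta\in\overline\KK$. The \emph{height} of $V$ is
\[
h:=\min\bigl(a\ge 1:\text{some }g\in G\setminus\{1\}\text{ has all of its eigenvalues among }\zeta^{-a},\dots,\zeta^{a}\bigr).
\]
It is independent of $\zeta$, since $g$ may be replaced by another generator of $\langle g\rangle$. For $G=\ZZ/p\ZZ$ it is the least $a$ such that an automorphism of $G$ moves all the characters of $V$ into $\{-a,\dots,a\}$. Next, let $\mu_\pi$ be the multiplicity of the irreducible representation $\pi$ in $\overline\KK\otimes V$, and put
\[
m:=\sum_{\pi\text{ nontrivial}}\min(\mu_\pi,\dim\pi)\dim\pi .
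\]
For abelian $G$ this is the $m$ of \cite{BGHR}. In general it is at least the sum of the dimensions of the distinct nontrivial constituents.

\begin{theorem*}[Asymptotic formula; Theorem~\ref{thm:main}]
There is an absolute constant $C$ such that
\[
\frac{|G|}{h}\ \le\ \gfield(G,V)\ \le\ \bfield(G,V)\ \le\ \frac{|G|}{h}+C\min\left(\frac hm,\sqrt{\frac{|G|}{m}}\right).
\]
If $G$ is abelian, then explicitly $\bfield(G,V)\le |G|/h+80h/m$.
\end{theorem*}

For abelian $G$ we have $|G|/h\ge|G|^{1/m}$, so the lower bound refines that of \cite{BGHR}. Already for $\ZZ/p\ZZ$, an excess of order $h/m$ occurs for every $m\ge2$ and every $h$ between $2m$ and $\sqrt{p(m-1)/3}$. At the top of this range the excess has order $\sqrt{p/m}$ (Proposition~\ref{prop:sharp}).

When $|G|/h$ is below $\sqrt{|G|/m}$, it still gives the right order of magnitude, as long as it exceeds a fixed power of $|G|/m$. This is also true for $\Dspan(G,V)$, the least $d$ such that $\KK[V]_{\le d}$ spans $\KK(V)$ over $\KK(V)^G$, which is the subject of \cite[Question~5.11]{BGHR}.

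\begin{theorem*}[Order of magnitude; Theorem~\ref{thm:span}]
For every $\eps>0$ there is a constant $C_\eps$ such that
\[
\frac{|G|}{h}\ \le\ \bfield(G,V)\ \le\ 2\Dspan(G,V)+1\ \le\ C_\eps\left(\frac{|G|}{h}+\Bigl(\frac{|G|}{m}\Bigr)^{\eps}\right).
\]
\end{theorem*}

The middle inequality is due to Blum-Smith and Derksen \cite{BD}. The last summand cannot be dropped, since $\mathfrak S_N$ acting on $\CC^N$ has $|G|/h\le3$ and $\bfield=N$.

Specializing the asymptotic formula gives an affirmative answer to \cite[Question~5.4]{BGHR}.

\begin{corollary*}[Extremal representations; Corollary~\ref{cor:extremal}]
There is an absolute constant $C'$ with the following property. If $G=\ZZ/p\ZZ$, $m\ge2$ and $p>C'm^2$, then $\bfield(G,V)\le\lceil p/\lceil m/2\rceil\rceil$, with equality exactly when $h=\lceil m/2\rceil$.
\end{corollary*}

For this classification, the order $m^2$ of the threshold is best possible. For smaller $p$, our formula yields the conjectured inequality up to an additive constant. We do not compute $C$, $C'$ or $C_\eps$, and we do not treat nonabelian groups in positive characteristic.

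\paragraph{Methods.}
Over $\CC$, a nonidentity element of $G$ closest to the identity lies on a circle subgroup $T$ of the unitary group, and invariants of degree below $|G|/h$ are automatically $T$-invariant. This gives the lower bound. If $|G|/h$ is large, then $G$ normalizes $T$. In that case we use a linear form of Kneser's addition theorem to fill a long interval of $T$-weight spaces with monomials of low degree, and we pair these weight spaces by the trace.

In the remaining range we construct a polynomial whose restriction to one well-chosen orbit is concentrated, in the $\ell^2$ sense, on boundedly many points. The orbit is chosen at random. The main difficulty is to keep all constants independent of $\dim V$. The classification of finite simple groups is not used.

\subsection{Earlier work}

The bound $\bfield\le|G|$ holds in every characteristic \cite{FKW}. Edidin and Katz \cite{EK} showed that in characteristic zero $\bfield\le3$ if $V$ contains the regular representation, and the inequality of \cite{BD} quoted above generalizes this. Groups whose ordinary Noether number is a positive proportion of $|G|$ are studied in \cite{CD,HMP}.

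The closest work to ours is that of Blum-Smith, Crane, Guzman, Menenses and Song-Hurewitz \cite{BCGMS}. For fixed $m$ and sufficiently large $p$, they prove the conjectured bound for $\ZZ/p\ZZ$ and identify the extremal representations, for the variant of $\bfield$ in which rational generators are allowed. They deduce the bound for $\bfield$ itself when the set of characters is closed under inversion. Our corollary needs neither the relaxation nor the symmetry. They also prove $\Dspan\le|G|/2$ outside the essentially scalar case.

Several ideas below come from elsewhere. The lower bound extends the computation made for one family of examples in \cite[Proposition~5.2]{BGHR}. Recovering coefficients from linear systems whose entries are invariants of low degree is the method of \cite{BD}. Lemma~\ref{lem:fill} is a linear analogue of results on long intervals in iterated sumsets, such as \cite{Lev}. For abelian $G$, the number $\Dspan$ is the diameter of a Cayley digraph, and that case of Theorem~\ref{thm:span} is close to the structure theorems for slowly growing sumsets and Cayley graphs in \cite{TV,BT}, although we do not use them.

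Section~\ref{sec:setup} fixes notation and collects tools. Section~\ref{sec:general} proves the asymptotic formula and its consequences for $\ZZ/p\ZZ$, assuming Theorem~\ref{thm:span}. That theorem is proved in Section~\ref{sec:span}, and Section~\ref{sec:questions} lists some open questions.

\section{Setup and tools}\label{sec:setup}

\subsection{Reduction to unitary groups; notation}

The numbers $\bfield$, $\gfield$ and $\Dspan$ are unchanged by extension of the ground field \cite[Lemma~2.1]{BGHR}, \cite[Section~2.1]{BD}. In characteristic zero, every representation over an algebraically closed field is defined over $\overline{\mathbb Q}$. In the abelian non-modular case, the three numbers depend only on the lattice of invariant Laurent monomials \cite[Lemma~2.6]{BGHR}, \cite[Section~2]{BCGMS}. This lattice is preserved when we identify the $|G|$th roots of unity in $\overline\KK$ with those in $\CC$. These operations also preserve $h$ and $m$.

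Under \eqref{eq:standing} we may therefore take $\KK=\CC$, and we regard $G$ as a group of unitary operators on $V$. We use the following notation.
\begin{itemize}
\item $n:=|G|$, $N:=\dim V$, $\ell:=n/h$ and $M:=n/m$. Thus $M>1$ and $h/m=M/\ell$.
\item $F:=\CC(V)$ and $K:=F^G$. A product of subspaces of $F$ means the span of the products of their elements.
\item $V'\subset V$ is a subrepresentation without trivial constituents that contains each nontrivial $\pi$ exactly $\min(\mu_\pi,\dim\pi)$ times. It is faithful, of dimension $m$ and height $h$. By orthogonality of characters,
\begin{equation}\label{eq:orth}
\sum_{g\in G}|\tr(g|_{V'})|^2\le nm.
\end{equation}
\item $\|\cdot\|$ is the operator norm.
\item For $g\in G$, $X(g)$ is the Hermitian operator with eigenvalues in $(-\frac12,\frac12]$ such that $g=\exp(2\pi\ii X(g))$. It is a polynomial in $g$, and
\[
4\|X(g)\|\le\|g-1\|\le2\pi\|X(g)\|,\qquad \min_{g\ne1}\|X(g)\|=1/\ell .
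\]
\end{itemize}

\subsection{Quoted results and first lemmas}

We rely on three known theorems.
\begin{itemize}
\item \emph{Frobenius's lemma} (see \cite[Lemma~3.1]{Mu}). In a finite unitary group, any two elements $g,g'$ with $\|g-1\|<1/2$ and $\|g'-1\|<1/2$ commute.
\item \emph{The linear Kneser theorem} \cite{HLX}. Let $F/E$ be a finite separable extension, let $Y,Z\subset F$ be nonzero $E$-subspaces, and let $H=\{f\in F:fYZ\subset YZ\}$ be the stabilizer of $YZ$, which is a field. Then $\dim_E YZ\ge\dim_EY+\dim_EZ-\dim_EH$.
\item \emph{The Blum-Smith--Derksen inequality} \cite[Theorem~1.1]{BD}. In the non-modular case, $\bfield\le2\Dspan+1$.
\end{itemize}

\begin{lemma}\label{lem:count}
At most $4M$ elements $g\in G$ satisfy $\re\tr(g|_{V'})\ge m/2$. Moreover, if $X(g_1),\dots,X(g_r)$ are linearly independent over $\RR$ and have norm at most $\theta\le1/13$, then $(6r\theta)^{-r}\le4M$.
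\end{lemma}

\begin{proof}
The first statement follows from \eqref{eq:orth}. In the second, the $g_j$ commute by Frobenius's lemma, and hence so do the $X(g_j)$. The operators $\sum u_jX(g_j)$ with integers $0\le u_j\le1/(6r\theta)$ are distinct and have norm at most $1/6$. They therefore exponentiate to distinct elements of $G$, all of whose eigenvalues have real part at least $1/2$. Now apply the first statement.
\end{proof}

\begin{lemma}\label{lem:rank}
For polynomials $f_1,\dots,f_r$ and $v\in V$, the dimension of $\sum Kf_j$ over $K$ is at least the rank of the complex matrix $(f_j(gv))_{j,g}$. In particular $\dim_KKV^*\ge m$.
\end{lemma}

\begin{proof}
A $K$-linear relation among the $f_j$ is also a relation among the rows of the matrix $(g^{-1}f_j)_{j,g}$, and evaluation at $v$ cannot raise the rank of this matrix. For the last assertion, $V'$ is a quotient of the regular representation, so it is spanned by one orbit.
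\end{proof}

\begin{lemma}\label{lem:kneser}
Let $E$ be a subfield of finite index in $F$, and let $Y$ be an $E$-subspace with $1\in Y$ and $E(Y)=F$. Then $Y^k=F$ whenever $k\ge\lfloor2[F:E]/\dim_EY\rfloor$.
\end{lemma}

\begin{proof}
Suppose $Y^k\ne F$. Let $H\ne F$ be the stabilizer of $Y^k$, and put $Z=HY$. Since $Y$ generates $F$, the $H$-space $Z$ properly contains $H$, so $\dim_EZ\ge2\dim_EH$. As $Z^k=Y^k$, each $Z^j$ with $1\le j\le k$ has stabilizer exactly $H$. The linear Kneser theorem gives $\dim_EZ^{j+1}\ge\dim_EZ^j+\frac12\dim_EZ$ for $1\le j<k$. Hence $[F:E]>\frac{k+1}{2}\dim_EY$, contrary to the assumption on $k$.
\end{proof}

\section{The asymptotic formula}\label{sec:general}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
We have $\gfield(G,V)\ge\ell$. If $G$ is abelian, then $\ell\ge n^{1/m}$.
\end{proposition}

\begin{proof}
Take $g$ with $\|X(g)\|=1/\ell$, and coordinates such that $gx_i=\exp(2\pi\ii\theta_i)x_i$, where $|\theta_i|\le1/\ell$ and not all $\theta_i$ vanish. Every monomial $\prod x_i^{c_i}$ of an invariant polynomial has $\sum c_i\theta_i\in\ZZ$. If its degree is less than $\ell$, this sum is $0$. Monomials with exponent vectors in a hyperplane generate a field of transcendence degree less than $N$, so $\gfield\ge\ell$.

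If $G$ is abelian, its $m$ nontrivial characters in $V$ embed it in $(\RR/\ZZ)^m$. The open cubes of side $1/\ell$ centered at its elements are disjoint, so $n\ell^{-m}\le1$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:circle}
If $G$ is abelian, or if $\ell>24\sqrt M$, then $\bfield(G,V)\le\ell+80h/m$.
\end{proposition}

We assume this hypothesis until the proposition is proved. Fix $g_0\in G$ such that $X:=X(g_0)$ has norm $1/\ell$. The eigenvalues of $X$ are rational, so $T:=\exp(2\pi\ii\RR X)$ is a circle.

The group $G$ normalizes $T$. This is clear if $G$ is abelian. If $\ell>24\sqrt M$, then Lemma~\ref{lem:count} with $r=2$ and $\theta=1/\ell$ shows that every $gXg^{-1}=X(gg_0g^{-1})$ is proportional to $X$. In both cases, each element of $G$ centralizes or inverts $T$.

Identify $T$ with the unit circle, and choose coordinates with $t\cdot x_i=t^{a_i}x_i$. The integers $a_i$ have greatest common divisor $1$. Inverting the identification if necessary, we may assume $a:=\max|a_i|=\max a_i$. Let $q=|G\cap T|$. The eigenvalues of $X$ are $\theta a_i$ for a nonzero multiple $\theta$ of $1/q$, so $1/\ell\ge a/q$. On the other hand, the element $g=\exp(2\pi\ii/q)$ of $G\cap T$ has $\|X(g)\|\le a/q$. Therefore
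\[
\ell=q/a,\qquad h=an/q .
\]

We introduce some further notation.
\begin{itemize}
\item $F_j\subset F$ is the space of functions of $T$-weight $j$. The field $F_0$ is generated by the Laurent monomials of weight $0$. If $s$ is a Laurent monomial of weight $1$, then $F=F_0(s)$ and $F_j=F_0s^j$.
\item $G_0$ is the kernel of the action of $G$ on $F_0$. We put $K_0:=F_0^G$ and $e:=[F_0:K_0]=n/|G_0|$.
\item $x_+$ is a coordinate of weight $a$, and $x_-$ is an element of $\{1,x_1,\dots,x_N\}$ of least weight $a_-$. Thus $-a\le a_-\le0$, and $w:=a-a_-$ lies in $[a,2a]$.
\item $k:=\lfloor8h/m\rfloor$, and $J$ is the set of integers from $j_-:=k(a+2a_-)$ to $j_+:=k(2a+a_-)$.
\end{itemize}
If $g\in G_0$ centralizes $T$, then $gs=\alpha s$ with $\alpha\in F_0$ and $\alpha^n=1$. So $\alpha$ is a constant and $g\in T$. It follows that $|G_0|\in\{q,2q\}$, that any element of $G_0\setminus T$ inverts $T$, and that $|G_0|=q$ if $G$ is abelian.

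\begin{lemma}\label{lem:fill}
We have $k\ge2$. For $j\in J$, the space $F_j$ has a $K_0$-basis of monomials of degree at most $3k$. For $j_-\le j\le j_++q$, it has a $K_0$-basis of monomials of degree at most $3k+\lceil\ell\rceil$.
\end{lemma}

\begin{proof}
Put $y=x_+/x_-\in F_w$. Then $[F:K_0(y)]=we\le2an/q=2h$.

By Lemma~\ref{lem:rank}, some $m$ of the coordinates are linearly independent over $K_0$. Among them, discard either those of weight $a$ or those of weight $a_-$, whichever are fewer. At least $m/2$ remain, and two remaining weights are congruent modulo $w$ only if they are equal. A linear relation among the remaining coordinates with coefficients in $K_0[y]$ therefore splits by weight into relations over $K_0$. So they are independent over $K_0(y)$.

This shows that $m/2\le2h$, whence $k\ge2$. By Lemma~\ref{lem:kneser}, applied to $Y=K_0(y)\,\CC[V]_{\le1}$, it also shows that the monomials of degree at most $k$ span $F$ over $K_0(y)$.

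Let $f\in F_{j'}$ with $ka_-\le j'\le ka$. Write $P(y)f=\sum P_i(y)z_i$, where $P\ne0$ and the $P_i$ are polynomials over $K_0$, and the $z_i$ are monomials of degree at most $k$. The component of weight $j'+w\deg P$ expresses $f$ as a $K_0$-combination of elements $y^uz_i$ of weight $j'$. The weight of $z_i$ also lies in $[ka_-,ka]$, so $|u|\le k$. Hence $(x_+x_-)^kf$ is a $K_0$-combination of the monomials $x_+^{k+u}x_-^{k-u}z_i$, which have degree at most $3k$. This proves the assertion for $j=j'+k(a+a_-)$, that is, for all $j\in J$.

Finally, $j_+-j_-=kw\ge2a$. So every $j$ with $j_-\le j\le j_++q$ lies in $J+ua$ for some $0\le u\le\lceil q/a\rceil=\lceil\ell\rceil$, and we multiply a basis by $x_+^u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:circle}]
Since $k\ge2$ and $10k\le80h/m$, it suffices to prove $\bfield\le\ell+9k+2$.

\emph{Case 1: $\ell<3k$.} Then $\ell^2<24M$, so $G$ is abelian by hypothesis, and $|G_0|=q$. The field $KF_0=F^{G_0}$ has index $q$ in $F=KF_0(s)$. Thus any $q$ consecutive spaces $F_j$ span $F$ over $K$. Lemma~\ref{lem:fill} gives $\Dspan\le3k+\lceil\ell\rceil$, and so $\bfield\le6k+2\lceil\ell\rceil+1\le\ell+9k+2$.

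\emph{Case 2: $\ell\ge3k$.} Let $E\subset K$ be the field generated by the invariant polynomials of degree at most $6k+\lceil\ell\rceil+1$, and put $E_0=E\cap K_0$. We show that $E=K$.

Fix $j\in J$. Since $0\le j_-+j_+\le3ka\le q$, we have $j_-\le q-j\le j_++q$. Choose monomial $K_0$-bases $u_1,\dots,u_e$ of $F_j$ and $u_1^*,\dots,u_e^*$ of $F_{q-j}$, of degrees at most $3k$ and $3k+\lceil\ell\rceil$ respectively. The elements $\alpha_i=u_i/u_1$ form a basis of $F_0/K_0$, as do the elements $\alpha_i^*=u_i^*/u_1^*$. Put
\[
z:=\sum_{g\in G_0}g(u_1u_1^*).
\]
Then $z=\alpha s^q+\alpha's^{-q}$ with $\alpha,\alpha'\in F_0$ and $\alpha\ne0$, where $\alpha'=0$ if $|G_0|=q$. In particular,
\begin{equation}\label{eq:z}
z\ne0\qquad\text{and}\qquad[F:F_0(z)]\le|G_0|.
\end{equation}
Let $\Tr=\sum_{g\in G}g$, and let $g_1=1,g_2,\dots,g_e$ represent $G/G_0=\operatorname{Gal}(F_0/K_0)$. Then
\begin{equation}\label{eq:gram}
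\Tr(u_iu_l^*)=\sum_{\nu=1}^e g_\nu(\alpha_i)\,g_\nu(z)\,g_\nu(\alpha_l^*).
\end{equation}
The matrices $(g_\nu\alpha_i)$ and $(g_\nu\alpha_l^*)$ are invertible over $F_0$, and the left side of \eqref{eq:gram} lies in $E$. Hence the matrix $(\Tr(u_iu_l^*))$ is invertible, and $z$ lies in the compositum $EF_0$.

Put $Y_j=\sum_iE_0u_i$, a space of dimension $e$ over $E_0$. We claim that it contains every monomial $u$ of weight $j$ and degree at most $3k+1$. Indeed, write $u=\sum c_iu_i$ with $c_i\in K_0$. The $c_i$ are the unique solution of the system $\Tr(uu_l^*)=\sum_ic_i\Tr(u_iu_l^*)$, which is defined over $E$. So $c_i\in E_0$.

Now construct $Y_j$ for every $j\in J$. If $j$ and $j+a_i$ both lie in $J$, the claim gives $x_iY_j\subset Y_{j+a_i}$, and equality holds by dimension. Choose $j_0$ with $j_-\le j_0-a$ and $j_0+a\le j_+$. A Laurent monomial of weight $0$ is a product of factors $x_i^{\pm1}$. These can be ordered so that all partial products have weight in $[-a,a]$: whenever the current weight is nonzero, take next a factor whose weight has the opposite sign. Therefore every Laurent monomial of weight $0$ stabilizes $Y_{j_0}$.

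The stabilizer of $Y_{j_0}$ in $F$ is an $E_0$-algebra of dimension at most $e$ without zero divisors. So it is a field, and it contains $F_0$. Thus $[EF_0:E]\le[F_0:E_0]\le e$. Since $z\in EF_0$, \eqref{eq:z} gives $[F:E]\le e|G_0|=n$. Hence $E=K$.
\end{proof}

Granting Theorem~\ref{thm:span}, whose proof uses only Section~\ref{sec:setup} and Proposition~\ref{prop:lower}, we obtain the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, under \eqref{eq:standing},
\[
\frac{|G|}{h}\le\gfield(G,V)\le\bfield(G,V)\le\frac{|G|}{h}+C\min\left(\frac hm,\sqrt{\frac{|G|}m}\right).
\]
If $G$ is abelian, then also $\bfield(G,V)\le|G|/h+80h/m$.
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop:lower}, and the last sentence is part of Proposition~\ref{prop:circle}. If $\ell>24\sqrt M$, then $h/m=M/\ell<\sqrt M$, and Proposition~\ref{prop:circle} applies. Otherwise $\sqrt M\le24h/m$, and Theorem~\ref{thm:span} with $\eps=1/2$ gives $\bfield\le25C_{1/2}\sqrt M$.
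\end{proof}

\begin{remark}
The theorem gives $\bfield/|G|=1/h+O(|G|^{-1/2})$. So, as $|G|\to\infty$, the ratio $\bfield/|G|$ can accumulate only at $0$ and at reciprocals of positive integers. It also gives $\bfield-\gfield\le C\min(h/m,\sqrt{|G|/m})$, in line with the frequent equality of these numbers observed in \cite{BGHR}.
\end{remark}

\subsection{The case $G=\ZZ/p\ZZ$: sharpness and extremal representations}

We represent the distinct nontrivial characters of $V$ by a set $S$ of integers, and put $\varphi(\bfc)=\sum_{A\in S}Ac_A$ for $\bfc\in\ZZ^S$. The degree of a nonnegative vector is the sum of its entries. By \cite[Lemmas~2.6 and 2.12]{BGHR}, $\bfield$ is the least $d$ such that the lattice $\varphi^{-1}(p\ZZ)$ is generated by its nonnegative vectors of degree at most $d$. Likewise, $\gfield$ is the least $d$ for which these vectors have rank $m$.

\begin{proposition}\label{prop:sharp}
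Let $m$ and $b$ be integers with $2\le m\le b\le\sqrt{p(m-1)/3}$, and let $S=\{1,\dots,m-1,b\}$. Then $h=b$ and
\[
\gfield(G,V)\ge\frac ph+\frac h{m-1}-1 .
\]
\end{proposition}

\begin{proof}
The hypotheses give $b<p/3$, and clearly $h\le b$. Suppose $h<b$. Then, after a change of sign, there is an integer $0<u<b$ such that every $uA$ with $A\in S$ is congruent modulo $p$ to an integer in $(-b,b)$. Since $2b<p-b$, induction on $j$ shows that $ju<b$ for $j\le m-1$. Then $b\le ub<b^2/(m-1)\le p/3$, a contradiction. So $h=b$.

Let $\bfc\ne0$ be a nonnegative lattice vector of degree less than $p/b+b/(m-1)-1$. This degree is below $2p/b$, so $\varphi(\bfc)=p$. The degree is also at least $c_b+(p-bc_b)/(m-1)$, which is a decreasing function of $c_b$. This forces $c_b>p/b-1$, so $c_b=\lfloor p/b\rfloor$. All such vectors therefore lie in the hyperplane $\lfloor p/b\rfloor\varphi(\bfc)=pc_b$.
\end{proof}

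Put $h_0=\lceil m/2\rceil$. We always have $h\ge h_0$. Equality means that, up to an automorphism of $G$, the set $S$ is $\{\pm1,\dots,\pm h_0\}$ if $m$ is even, or this set with one element removed if $m$ is odd. These are the representations proposed in \cite[Question~5.4]{BGHR}.

\begin{corollary}\label{cor:extremal}
There is an absolute constant $C'$ such that the following hold for $G=\ZZ/p\ZZ$ and $m\ge2$.
\begin{enumerate}
\item We have $\bfield\le p/h_0+C'$. If $h>h_0$, then $\bfield\le p/(h_0+1)+C'$.
\item If $p>C'm^2$, then $\bfield\le\lceil p/h_0\rceil$, with equality if and only if $h=h_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $C'=\max(160,C^2/2)$. If $h\le2m$, then $\bfield\le p/h+160$. If $h>2m$, then
\[
\bfield\le\frac p{2m}+C\sqrt{\frac pm}\le\frac pm+\frac{C^2}2 .
\]
Since $h_0+1\le m$, this proves the first statement.

Now let $p>C'm^2$. If $h>h_0$, the first statement gives $\bfield<p/h_0$. If $h=h_0$, we may assume that $S\subset[-h,h]$ contains $1,\dots,h$ and a negative integer $-c$. The kernel of $\varphi$ has the basis $\bfe_A-A\bfe_1$, for $A\in S\setminus\{1\}$. Adding $\lceil A/c\rceil(\bfe_{-c}+c\bfe_1)$ to each basis vector with $A>1$ gives a basis of nonnegative vectors of degree at most $2h\le p/h$. There is also a nonnegative vector of degree $\lceil p/h\rceil$ with $\varphi=p$. Together these generate the lattice. With Proposition~\ref{prop:lower}, this gives $\bfield=\lceil p/h_0\rceil$.
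\end{proof}

\begin{remark}
The threshold in the second statement has the right order. For large $m$, consider primes $p\in[h_0^2/10,h_0^2/5]$, and write $p=jh_0+i$ with $1\le i\le h_0$. There are $(\frac1{20}+o(1))h_0^2/\log h_0$ of them. By the Brun--Titchmarsh inequality, at most $(\frac1{25}+o(1))h_0^2/\log h_0$ have $i\le h_0/5$. So some $p$ has $i>j$, and then $\lceil p/(h_0+1)\rceil=\lceil p/h_0\rceil$.

For such $p$, take an $m$-subset of $\{\pm1,\dots,\pm(h_0+1)\}$ containing all the positive elements. It has height $h_0+1$, by the induction in the proof of Proposition~\ref{prop:sharp}. Yet $\bfield\ge\lceil p/h_0\rceil$, by Proposition~\ref{prop:lower}.
\end{remark}

\section{The spanning degree}\label{sec:span}

\begin{theorem}\label{thm:span}
For every $\eps>0$ there is a constant $C_\eps$ such that, under \eqref{eq:standing},
\[
\ell\le\bfield(G,V)\le2\Dspan(G,V)+1\le C_\eps(\ell+M^\eps).
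\]
\end{theorem}

We deduce this from the existence of a polynomial that is concentrated on few points of an orbit.

\begin{proposition}\label{prop:peak}
For $0<\eps<1$ there are constants $M_0$ and $C_1$, depending only on $\eps$, with the following property. If $M\ge M_0$, then there are $v\in V$ and a polynomial $R$ of degree at most $C_1\ell+M^{3\eps}$ such that
\[
R(v)=1,\qquad\sum_{g\in G}|R(gv)|^2\le C_1 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
Only the last inequality remains to be proved. Lemmas~\ref{lem:rank} and \ref{lem:kneser} give $\Dspan\le2M$, which suffices if $M<M_0$.

Otherwise take $v$ and $R$ from Proposition~\ref{prop:peak}. The matrix $(R(g^{-1}g'v))_{g,g'}$ has trace $n$ and squared Hilbert--Schmidt norm at most $C_1n$. The absolute value of a trace is at most the sum of the singular values, so by Cauchy--Schwarz this matrix has rank at least $n/C_1$. Put $d=\max(1,\deg R)$. Lemma~\ref{lem:rank}, applied to the translates $gR$, gives $\dim_KK\,\CC[V]_{\le d}\ge n/C_1$. Lemma~\ref{lem:kneser} then gives $\Dspan\le2C_1d$. Since $\eps$ is arbitrary, the theorem follows.
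\end{proof}

The rest of the section proves Proposition~\ref{prop:peak}. Polynomials on $V'$ extend to $V$ by orthogonal projection, so we may assume $V=V'$, and hence $\dim V=m$. We fix $\eps$ and assume that $M$ is large in terms of $\eps$. All $o(1)$ terms refer to $M\to\infty$, uniformly in $G$ and $V$.
\begin{itemize}
\item $\Lambda:=\log M$ and $r:=\lceil4/\eps\rceil$.
\item $V=\bigoplus V_i$ is an orthogonal decomposition into irreducibles. A \emph{block} is one of the $V_i$, or $V$ itself.
\item $A$ is the subgroup generated by all $g$ with $\|g-1\|<1/2$. It is normal, and abelian by Frobenius's lemma.
\item $\bfe_1,\dots,\bfe_m$ is an orthonormal basis of eigenvectors of $A$, each lying in some $V_i$.
\item $v=\sum z_l\bfe_l$, where the numbers $z_l$ have modulus $1$ and will be chosen in Lemma~\ref{lem:random}. We write $v_U$ for the orthogonal projection of $v$ to a subspace $U$. If $U$ is a block or an eigenspace of $A$, then $|v_U|^2=\dim U$.
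\item For a block $U$, put
\[
\|g\|_U:=\frac{\|(g-1)|_U\|_{\mathrm{HS}}}{\sqrt{\dim U}},\qquad |g|_U:=\frac{|gv_U-v_U|}{\sqrt{\dim U}} .
\]
\end{itemize}
Both functions are subadditive on $G$ and invariant under inversion, and they agree on $A$. The first is invariant under conjugation, and $\|g\|_U^2=2-2\re\tr(g|_U)/\dim U$. By Lemma~\ref{lem:count}, at most $4M$ elements have $\|g\|_V\le1$. Note also that $|g|_V\le\max_i|g|_{V_i}$.

\subsection{Elements that nearly fix a random vector}

The first lemma passes from the normalized Hilbert--Schmidt norm to the operator norm, with no dependence on the dimension.

\begin{lemma}\label{lem:growth}
Let $\tau>0$ and $\|g\|_{V_i}\le\tau$. Suppose that $m\le M$ or $\|g\|_V\le\tau$. Then $\|(g-1)|_{V_i}\|\le32\tau\Lambda$.
\end{lemma}

\begin{proof}
We may assume $\tau\Lambda\le1/4$. Put $u=\lfloor1/\tau\rfloor\ge1/(2\tau)$, and let $\mathcal C$ consist of $1$ and the conjugates of $g$. Either $n=mM\le M^2$, or every element of $\mathcal C^u$ has $\|\cdot\|_V\le1$. In both cases $|\mathcal C^u|\le M^2$. So $|\mathcal C^{j+1}|\le M^{2/u}|\mathcal C^j|$ for some $0\le j<u$.

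The set $Y=\mathcal C^j$ is stable under conjugation. By Schur's lemma, $\sum_{y\in Y}y$ acts on $V_i$ as a scalar $\lambda$. Every $y\in Y$ has $\|y\|_{V_i}\le1$, so taking traces gives $|\lambda|\ge|Y|/2$. As $Y\cup gY\subset\mathcal C^{j+1}$,
\[
|\lambda|\,\|(g-1)|_{V_i}\|\le|gY\mathbin\triangle Y|\le2(M^{2/u}-1)|Y| .
\]
Finally, $2\Lambda/u\le4\tau\Lambda\le1$, so $M^{2/u}-1\le8\tau\Lambda$.
\end{proof}

\begin{lemma}\label{lem:compact}
There are positive integers $Q$ and $t$, depending only on $r$, with the following property. Let $g_1,\dots,g_Q$ be unitary operators on a finite-dimensional space. Suppose that every word of length at most $t$ in the $g_j^{\pm1}$ has at most $r$ eigenvalues, counted with multiplicity, at distance more than $1/t$ from $1$. Then $\|g_j-g_l\|<1/2$ for some $j\ne l$.
\end{lemma}

\begin{proof}
Choose $Q$ so that among any $Q$ elements of $U(2r)$, two are at distance less than $1/2$. Suppose there is a counterexample for every $t$. In each $g_j$, replace by $1$ the eigenvalues within $1/t$ of $1$. The resulting operators $g_j'$ are all trivial on the orthogonal complement of a subspace of dimension at most $rQ$. So we may regard them as elements of $U(rQ)$.

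Along a subsequence of values of $t$, they converge to elements $\bar g_j$ at mutual distances at least $1/2$. For a fixed word $\omega$ of length $u\le t$, the $(r+1)$st largest singular value of $\omega(g')-1$ is at most $(u+1)/t$. Hence every element $g$ of the compact group $\mathcal G$ topologically generated by the $\bar g_j$ satisfies $\operatorname{rank}(g-1)\le r$. The fixed space of $\mathcal G$ then has dimension $\int_{\mathcal G}\re\tr g\,dg\ge rQ-2r$. So $\mathcal G$ embeds isometrically in $U(2r)$, contrary to the choice of $Q$.
\end{proof}

Fix $Q$ and $t$ as in this lemma.

\begin{lemma}\label{lem:random}
The numbers $z_l$ can be chosen so that
\begin{enumerate}
\item[(a)] $\sum_{g\in G}|\langle gv,v\rangle/m|^2\le4M$;
\item[(b)] every $g\in G$ with $\max_i|g|_{V_i}\le M^{-\eps}$ has at most $r$ eigenvalues at distance more than $1/t$ from $1$.
\end{enumerate}
\end{lemma}

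\begin{proof}
Choose the $z_l$ independently and uniformly on the unit circle. Let $U$ be a block of dimension $d$, and let $(g_{jl})$ be the matrix of $g|_U$. Then
\[
\langle gv_U,v_U\rangle=\tr(g|_U)+Z,\qquad Z:=\sum_{j\ne l}g_{jl}\bar z_jz_l .
\]
We have $\EE Z=0$ and $\EE|Z|^2\le d$. Taking $U=V$ and using \eqref{eq:orth}, the sum in (a) has mean at most $2M$. So (a) holds with probability at least $1/2$. We show that (b) fails with probability $o(1)$.

We first bound the tail of $Z$ by decoupling, as in \cite{RV}. If $I$ is a uniformly random set of indices, then $Z=4\,\EE_I\sum_{j\in I}\bar z_jc_j$, where $c_j=\sum_{l\notin I}g_{jl}z_l$ and $\sum|c_j|^2\le d$. Apply Jensen's inequality, and then Hoeffding's lemma conditionally on $I$ and $(z_l)_{l\notin I}$. This gives $\EE\exp(\lambda\re Z)\le\exp(8\lambda^2d)$ for real $\lambda$. Hence $\PP(\re Z\ge\xi d)\le\exp(-\xi^2d/32)$ for $\xi>0$.

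Put $\tau=\Lambda^{-2}$, and let $\mathcal E_g$ be the event that $\max_i|g|_{V_i}\le M^{-\eps}$. On this event, $|g|_U\le\tau/2$ for every block $U$. Since $|g|_U^2=\|g\|_U^2-2\re Z/d$, taking $\xi=\tau^2/4$ gives
\begin{equation}\label{eq:tail}
\PP(\mathcal E_g)\le\exp\left(-\frac{\dim U}{512\Lambda^8}\right)\qquad\text{whenever }\|g\|_U>\tau .
\end{equation}
If $m>M$, then $n<m^2$ and $\Lambda<\log m$. So by \eqref{eq:tail}, the events $\mathcal E_g$ with $\|g\|_V>\tau$ have total probability $o(1)$ in that case. It remains to consider those $g$ for which $m\le M$ or $\|g\|_V\le\tau$. There are at most $M^2$ of them. It is therefore enough to show that $\PP(\mathcal E_g)\le M^{-3}$ if such a $g$ has more than $r$ eigenvalues at distance more than $1/t$ from $1$.

\emph{Case 1: one of these eigenvalues occurs on some $V_i$ with $\dim V_i>\Lambda^{10}$.} Since $32\tau\Lambda\le1/t$, Lemma~\ref{lem:growth} gives $\|g\|_{V_i}>\tau$. By \eqref{eq:tail}, $\PP(\mathcal E_g)\le\exp(-\Lambda^2/512)\le M^{-3}$.

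\emph{Case 2: they all occur on summands of dimension at most $\Lambda^{10}$.} Choose $r$ corresponding orthonormal eigenvectors $w_1,\dots,w_r$, each lying in such a summand. On $\mathcal E_g$ we have $|\langle v,w_j\rangle|\le t\Lambda^5M^{-\eps}$ for every $j$.

The matrix of these $r$ linear forms in $z_1,\dots,z_m$ has orthonormal rows and at most $r\Lambda^{10}$ nonzero columns. By Cauchy--Binet, some $r\times r$ submatrix has determinant of modulus at least $(r\Lambda^{10})^{-r/2}$. Its singular values are at most $1$, so its inverse has norm at most $(r\Lambda^{10})^{r/2}=M^{o(1)}$. Condition on the variables $z_l$ outside the columns of this submatrix. Then $\mathcal E_g$ confines each of the other $r$ variables to a disc of radius $M^{-\eps+o(1)}$. Thus $\PP(\mathcal E_g)\le M^{-r\eps+o(1)}\le M^{-3}$.
\end{proof}

Fix such a $v$, and put
\[
\delta:=M^{-\eps}/t,\qquad\Gamma:=\{g\in G:\max_i|g|_{V_i}\le\delta\},\qquad B:=\{b\in G:\|X(b)\|\le M^{-\eps/2}\}\subset A .
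\]

\begin{lemma}\label{lem:cosets}
The set $\Gamma$ is covered by fewer than $Q$ translates $Bg$ with $g\in G$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:random}(b) applies to all words of length at most $t$ in elements of $\Gamma$. By Lemma~\ref{lem:compact}, a maximal subset of $\Gamma$ with mutual distances at least $1/2$ has fewer than $Q$ elements. Each element of $\Gamma$ has the form $bg$, with $g$ in this subset and $\|b-1\|<1/2$. Then $b\in A$, so $\|b\|_U=|b|_U\le2\delta$ for every block $U$. Lemma~\ref{lem:growth} gives $\|b-1\|\le64\delta\Lambda$, and therefore $b\in B$.
\end{proof}

\subsection{Construction of the polynomial}

We take $R=P\Phi$, where $P$ is small on the part of the orbit indexed by $G\setminus\Gamma$, and $\Phi$ has bounded $\ell^2$ norm on each translate of $B$. If $U$ is a block or an eigenspace of $A$, define the linear form
\[
f_U(x):=\langle x,v_U\rangle/\dim U .
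\]
Then $f_U(v)=1$, and
\begin{equation}\label{eq:bounded}
|f_U(gv)|\le1\qquad\text{for all }g\in G .
\end{equation}
Indeed, $g^{-1}U$ is again a block or an eigenspace of $A$, because $A$ is normal. So the projection of $gv$ to $U$ has length $|v_{g^{-1}U}|=\sqrt{\dim U}$.

There may be very many blocks. The first step in the next proof, which plays the role of Chang's lemma \cite{Chang}, shows that $O(\log M)$ of them suffice to detect $\Gamma$.

\begin{lemma}\label{lem:P}
There is a polynomial $P$ of degree at most $M^{3\eps}$ such that $P(v)=1$, $|P|\le1$ on $Gv$, and $\sum_{g\notin\Gamma}|P(gv)|^2\le1$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the least integer with $2^\lambda>16M$, and let $\sigma=\delta/(2\lambda)$. For a set $I$ of blocks, put
\[
\Omega(I,\xi):=\{g\in G:|g|_U\le\xi\text{ for all }U\in I\}.
\]
We claim that $\Omega(I,\sigma)\subset\Gamma$ for some $I$ with $|I|\le\lambda$.

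Start with $I_0=\{V\}$. If $j<\lambda$ and $\Omega(I_j,\sigma)\not\subset\Gamma$, choose $g\in\Omega(I_j,\sigma)$ and $V_i$ with $|g|_{V_i}>2\lambda\sigma$, and put $I_{j+1}=I_j\cup\{V_i\}$. Write $\Omega_j=\Omega(I_j,(\lambda-j)\sigma)$. By subadditivity, $\Omega_{j+1}$ and $g\Omega_{j+1}$ are disjoint subsets of $\Omega_j$. So $|\Omega_{j+1}|\le|\Omega_j|/2$. For every block we have $\re f_U(gv)=1-|g|_U^2/2$, so Lemma~\ref{lem:random}(a) gives $|\Omega_0|\le16M$. Each $\Omega_j$ contains $1$, so the process stops at some $j<\lambda$. This proves the claim.

With this $I$, put
\[
P:=f_V\prod_{U\in I}\left(\frac{1+f_U}2\right)^{u},\qquad u:=\lceil4\sigma^{-2}\log(4M)\rceil .
\]
Its degree is at most $1+\lambda u=M^{2\eps+o(1)}$. By \eqref{eq:bounded}, $|(1+f_U(gv))/2|^2\le1-|g|_U^2/4$. If $g\notin\Gamma$, then $|g|_U>\sigma$ for some $U\in I$, and so $|P(gv)|^2\le|f_V(gv)|^2/(4M)$. Now sum over $g$ and use Lemma~\ref{lem:random}(a).
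\end{proof}

\begin{lemma}\label{lem:Phi}
There is a polynomial $\Phi$ of degree at most $r^2\ell$ such that $\Phi(v)=1$, $|\Phi|\le1$ on $Gv$, and $\sum_{b\in B}|\Phi(bgv)|^2\le6^r$ for every $g\in G$.
\end{lemma}

\begin{proof}
If $B=\{1\}$, take $\Phi=1$. Otherwise let $\mathfrak t$ be the real span of the diagonal matrices $X(b)$ with $b\in B$, and let $d=\dim\mathfrak t$. Since $(M^{\eps/2}/(6r))^r>4M$, Lemma~\ref{lem:count} shows that $d<r$.

Fix a basis of $\mathfrak t$, and choose diagonal positions $l_1,\dots,l_d$ for which the corresponding $d\times d$ minor has the largest modulus. By Cramer's rule, every $Y\in\mathfrak t$ satisfies $\|Y\|\le d\max_j|Y_{l_jl_j}|$. Put $\theta(b)=(X(b)_{l_jl_j})_{j=1}^d$. For distinct $b,b'\in B$, the operator $X(b)-X(b')=X(bb'^{-1})$ has norm between $1/\ell$ and $1/2$. So the points $\theta(b)$ are at mutual distances at least $1/(r\ell)$ in the sup metric on $(\RR/\ZZ)^d$.

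Let $U_j$ be the eigenspace of $A$ containing $\bfe_{l_j}$, and put $y_j=f_{U_j}$. Then $y_j(bx)=\exp(2\pi\ii\theta_j(b))y_j(x)$ for $b\in B$. Define
\[
\Phi:=\prod_{j=1}^d\frac{1+y_j+\dots+y_j^{\kappa-1}}{\kappa},\qquad\kappa:=\lceil r\ell\rceil .
\]
This has degree at most $r^2\ell$, takes the value $1$ at $v$, and is bounded by $1$ on $Gv$ by \eqref{eq:bounded}.

Let $z=|z|\exp(2\pi\ii\xi)$ with $|z|\le1$. Then $|1-z|\ge\frac12|1-\exp(2\pi\ii\xi)|\ge2\operatorname{dist}(\xi,\ZZ)$, and hence
\[
\left|\frac{1+z+\dots+z^{\kappa-1}}\kappa\right|\le\min\left(1,\frac1{\kappa\operatorname{dist}(\xi,\ZZ)}\right).
\]
For fixed $g$, the arguments of $(y_j(bgv))_j$, divided by $2\pi$, form a translate of the set $\theta(B)$. (If $y_j(gv)=0$, assign it an arbitrary argument.) Partition $(\RR/\ZZ)^d$ into the standard half-open cubes of side $1/\kappa$. Each cube contains at most one point of this translate. Therefore
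\[
\sum_{b\in B}|\Phi(bgv)|^2\le\Bigl(2+2\sum_{u\ge1}u^{-2}\Bigr)^d\le6^r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:peak}]
The polynomial $R=P\Phi$ has degree at most $r^2\ell+M^{3\eps}$, and $R(v)=1$. By Lemma~\ref{lem:P}, the elements outside $\Gamma$ contribute at most $1$ to $\sum_g|R(gv)|^2$. By Lemmas~\ref{lem:cosets} and \ref{lem:Phi}, the elements of $\Gamma$ contribute at most $6^rQ$. So we may take $C_1=1+6^rQ$.
\end{proof}

\section{Open questions}\label{sec:questions}

Section~\ref{sec:span} uses the archimedean absolute value in an essential way. For abelian groups the conclusion passes to positive characteristic through the lattice of invariant monomials, but we have no such transfer for other groups.

\begin{question}
Do Theorems~\ref{thm:main} and \ref{thm:span} hold for nonabelian $G$ in positive characteristic not dividing $|G|$?
\end{question}

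The symmetric groups show that $\bfield/\ell$ is unbounded, but for them this ratio is only of order $\log M/\log\log M$.

\begin{question}
Is $\bfield(G,V)=O\bigl(\frac{|G|}{h}\log\frac{2|G|}{m}\bigr)$?
\end{question}

Finally, Proposition~\ref{prop:sharp} shows that the constant $80$ in Theorem~\ref{thm:main} cannot be replaced by any number below $1$, even if an additive constant is allowed.

\begin{question}
What is the least $c$ such that $\bfield(\ZZ/p\ZZ,V)\le p/h+ch/m+O(1)$ for all $p$ and $V$?
\end{question}

\end{document}
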